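# A short proof of the Demeulemeester–Peters core stability bound via subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeulemeester and Peters bounded the factor by which a coalition of size $m$ can improve on an outcome of a symmetric $\alpha$-hedonic game, given that no coalition of size at most $q$ improves by a factor of more than $k$. We show that their theorem, at full strength, follows by iterating a subadditivity law whose proof needs one extremal choice and one line of calculation. The same law gives a bound that is sometimes strictly better. We also show that the original bound is tight for all $q$ and $m$ in fractional and in additively separable games.

## 1. The theorem and previous work

A *symmetric $\alpha$-hedonic game* consists of a finite set of agents, real weights $u(i,j)=u(j,i)$ with $u(i,i)=0$, and positive numbers $\alpha_1,\alpha_2,\dots$. The weights may be negative. Put
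$$d_i(S)=\sum_{j\in S}u(i,j).$$
The utility of agent $i$ in a coalition $S\ni i$ is $u_i(S)=\alpha_{|S|}\,d_i(S)$. Singletons have utility $0$, so $\alpha_1$ plays no role. The choices $\alpha_n=1$, $1/n$ and $1/(n-1)$ give additively separable, fractional and modified fractional hedonic games.

Fix a *coalition structure* $\mathcal C$, that is, a partition of the agents. Let $v_i$ be the utility of agent $i$ in its own part. Call $\mathcal C$ *$(n,k)$-core stable* if every coalition $S$ of size $n$ has a member $i$ with $u_i(S)\le kv_i$.

To shorten formulas, write
$$g(0)=0,\qquad g(s)=1/\alpha_{s+1}\quad(s\ge1).$$

**Theorem 1** (Demeulemeester and Peters [2, Theorem 1]). *Let $m>q\ge2$ be integers and let $k>0$. Write $m-1=t(q-1)+r$ with integers $t$ and $0\le r<q-1$, and put*
$$F=k\,\alpha_m\bigl(t\,g(q-1)+g(r)\bigr)
=k\left(\left\lfloor\frac{m-1}{q-1}\right\rfloor\frac{\alpha_m}{\alpha_q}+\mathbf 1[r>0]\,\frac{\alpha_m}{\alpha_{r+1}}\right).$$
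*If $\mathcal C$ is $(n,k)$-core stable for $n=1,\dots,q$, then it is $(m,\max(1,F))$-core stable.*

These relaxations of the core go back to Fanelli, Monaco and Moscardelli [4]. For fractional games and $k=1$ they conjectured the bound $q/(q-1)$. Demeulemeester and Peters proved that conjecture in [1], and Theorem 1 is the main result of the extended version [2].

The simplest earlier proof of Theorem 1 that I know is the one in [2, Section 4]. It has three stages:

1. Take a maximum-weight matching with $t$ edges in a $(q-1)$-uniform hypergraph, whose edges are weighted by a "modified social welfare".
2. For each matched block and each unmatched agent, distinguish two cases. Refute one of them by expanding the welfare of a block after an exchange of agents, a calculation of six multi-line displays.
3. Sum over the blocks, in two further cases according to the number of unmatched agents.

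**What is new.** The main contribution is the subadditivity law in Lemma 2 and the resulting proof of Theorem 1. The proof has no hypergraph matching, no expansion of the welfare, no case distinction and no argument by contradiction. It is given in full in Section 2 and uses no outside result. Section 3 credits the ideas it shares with earlier work. Section 4 gives two supplements, which answer tightness questions left open in [2] and are not needed for the proof.

## 2. The proof

For an integer $s\ge0$ and a real number $a$, let $P(s,a)$ be the statement

> every set $S$ of $s+1$ agents has a member $i$ with $d_i(S)\le a\,v_i$.

**Lemma 2** (Subadditivity). *$P(s,a)$ and $P(s',a')$ together imply $P(s+s',a+a')$.*

*Proof.* Let $C$ be a set of $s+s'+1$ agents. Among its $s$-element subsets, let $B$ maximize
$$\Phi(X)=\sum_{\{i,j\}\subseteq X}u(i,j)-a\sum_{i\in X}v_i .$$
Since $u$ is symmetric, deleting a member $i$ from a set $X$ lowers $\Phi$ by exactly $d_i(X)-av_i$.

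By $P(s',a')$, some $x\in C\setminus B$ has $d_x(C\setminus B)\le a'v_x$. By $P(s,a)$, some $y$ in $S=B\cup\{x\}$ has $d_y(S)\le av_y$. The choice of $B$ gives
$$d_x(B)-av_x=\Phi(S)-\Phi(B)\le\Phi(S)-\Phi(S\setminus\{y\})=d_y(S)-av_y\le0 .$$
Hence $d_x(C)=d_x(B)+d_x(C\setminus B)\le(a+a')v_x$. ∎

*Proof of Theorem 1.* The hypothesis gives $P(s,kg(s))$ for $1\le s\le q-1$, and $P(0,0)$ is trivial. Start from $P(r,kg(r))$ and use Lemma 2 to add $P(q-1,kg(q-1))$ to it $t$ times. The result is $P(m-1,F/\alpha_m)$, which says that $\mathcal C$ is $(m,F)$-core stable. Stability against singletons gives $v_i\ge0$ for all $i$, so $F$ may be raised to $\max(1,F)$. ∎

## 3. Relation to earlier arguments

The function $\Phi$ and the idea of exchanging one agent come from [2]. On sets of size $q-1$, the modified social welfare used there equals $2\alpha_{q-1}\Phi$ with $a=k/\alpha_q$. Two changes remove the rest of that proof.

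First, Lemma 2 has hypotheses and conclusion of the same form, so it can be iterated. One extremal set therefore suffices, in place of a jointly optimal family of disjoint sets, and the leftover agents need no separate argument. This also explains the formula for $F$. The quantity that adds is the number of *other* members of a coalition, and the floor and remainder come from writing $m-1$ as $(q-1)+\dots+(q-1)+r$.

Second, the two sets $B$ and $S\setminus\{y\}$ are compared through their common superset $S$. Each is one deletion away from $S$, so there is nothing to expand. The possibility $y=x$ is covered by the same line.

Extremal partitions are a classical tool for degree constraints in graphs; see Lovász [6] and Stiebitz [7]. The closest relatives of Lemma 2 that I know are the splitting results for unweighted graphs of Kang, Long, Patel and Regts [5, Section 4] and of Falgas-Ravry, Markström and Verstraëte [3, Section 2], which those authors also iterate. Their proofs swap vertices between two disjoint parts and carry a correction term for the edge joining the swapped vertices. In Lemma 2 the two tested sets, $S$ and $C\setminus B$, share the agent $x$. No correction arises, so arbitrary real weights cause no loss.

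## 4. Two supplements

### 4.1 A sharper bound

Lemma 2 lets us split $m-1$ in any way we like.

**Corollary 3.** *Under the hypotheses of Theorem 1, let $m-1=s_1+\dots+s_p$ with integers $1\le s_\ell\le q-1$. Then $\mathcal C$ is $\bigl(m,\;k\alpha_m\sum_\ell g(s_\ell)\bigr)$-core stable.*

*Proof.* Add the statements $P(s_\ell,kg(s_\ell))$ using Lemma 2. ∎

For example, take $\alpha_2=\alpha_3=1/2$ and $\alpha_n=1/3$ for $n\ge4$, with $q=4$, $m=5$ and $k=1$. Theorem 1 uses the splitting $4=3+1$ and gives the factor $5/3$. The splitting $4=2+2$ gives $4/3$.

This $\alpha$ is *hospitable* in the sense of [2], meaning that $(n-1)\alpha_n$ is nondecreasing. Tightness of Theorem 1 for hospitable games with $q=4$ is listed as open in [2, Table 3]. The example shows that it fails in general.

### 4.2 Tightness for concave $g$

For fractional and additively separable games, [2, Section 7] shows that Theorem 1 is tight when $q\le4$, when $r=0$, when $m=q+1$, and in finitely many further cases found by computer. The smallest case left open there is $q=5$, $m=10$.

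In these two classes $g$ is the sequence $0,2,3,4,\dots$ or $0,1,1,1,\dots$. Both sequences are concave, so the next result settles all remaining cases. The construction uses negative weights, as the model permits. I make no claim about games restricted to nonnegative weights.

**Proposition 4.** *Let $m>q\ge2$ and $k\ge1$, and suppose that $g$ is concave on $\{0,\dots,q-1\}$. Then some symmetric $\alpha$-hedonic game has a coalition structure that is $(n,k)$-core stable for all $n\le q$, and a coalition $C$ of size $m$ with $u_i(C)=Fv_i>0$ for all $i\in C$.*

*Proof.* Put $s=q-1$, so that $m=ts+r+1$ and $0\le r<s$.

*Auxiliary weights.* Partition a set $C$ of $m$ agents into a part $X$ of size $t(s-r)+1$ and parts $Y_1,\dots,Y_r$ of size $t+1$ each. For distinct $i,j\in C$, set
$$w(i,j)=\begin{cases}0&\text{if both lie in }X,\\ 1-(s-r)&\text{if both lie in the same }Y_\ell,\\ 1&\text{otherwise.}\end{cases}$$
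The *$w$-degree* of $i$ in $S$ is $\sum_{j\in S\setminus\{i\}}w(i,j)$. In $C$, a member of $X$ has $w$-degree $r(t+1)$. A member of $Y_\ell$ has $w$-degree $(m-1)-t(s-r)$, which also equals $r(t+1)$.

We claim that every $S\subseteq C$ of size $p+1$, with $0\le p\le s$, has a member whose $w$-degree in $S$ is at most $\min(p,r)$. Since $w\le1$, this is clear for $p\le r$, so let $p>r$. If $S$ contains two members of some $Y_\ell$, each has $w$-degree at most $p-(s-r)\le r$. Otherwise $S$ has at most $r$ members outside $X$. It then has a member in $X$, whose $w$-degree is at most $r$. This proves the claim.

*Weights on $C$.* Put $\sigma=(g(s)-g(r))/(s-r)$. Put $\tau=g(r)/r-\sigma$ if $r>0$, and $\tau=0$ if $r=0$. The function
$$h(p)=\sigma p+\tau\min(p,r)$$
is the piecewise linear interpolant of $g$ at $0$, $r$ and $s$. Concavity gives $\tau\ge0$ and $h(p)\le g(p)$ for $0\le p\le s$.

Set $u(i,j)=\sigma+\tau w(i,j)$ for distinct $i,j\in C$. By the claim, every $S\subseteq C$ of size $p+1\le q$ has a member $i$ with $d_i(S)\le h(p)\le g(p)$, and hence $u_i(S)\le1$. On the other hand, every $i\in C$ has
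$$d_i(C)=\sigma(ts+r)+\tau r(t+1)=t\,h(s)+h(r)=t\,g(s)+g(r),$$
so $u_i(C)=F/k$.

*The coalition structure.* Give each $i\in C$ a new partner $i'$, with $u(i,i')=1/(k\alpha_2)$. Give weight $-1/(k\alpha_2)$ to every other pair that involves a new agent. Let $\mathcal C$ consist of the pairs $\{i,i'\}$. Every agent has utility $1/k$ in $\mathcal C$, so $u_i(C)=Fv_i>0$ for all $i\in C$.

For stability, every coalition of size at most $q$ must have a member with utility at most $1$. We showed this above for subsets of $C$. Any other coalition contains a new agent $i'$, whose utility is $1/k\le1$ in $\{i,i'\}$ and at most $0$ in every other coalition. ∎

For the fractional game with $q=5$, $m=10$ and $k=1$, the coalition $C$ consists of a group of seven agents and a group of three. The weights are $1$ within the first group, $-1$ within the second, and $2$ between the groups. Every member improves by the factor $12/10$, which matches Theorem 1.
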